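\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{nots}[thm]{Notations}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathrm{F}_{\mu}}
\newcommand{\G}{\mathcal{G}^{\mu}}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\nmu}{\nabla^{\mu}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\WW}{\mathrm{WW}}

\title{A direct derivation of two decoupled Whitham equations\\ from the water waves equations}
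\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Emerald proved that two counter-propagating Whitham waves generate, through an explicit change of unknowns, a solution of the water waves equations up to a remainder of order $\mu\eps+\eps^2$. We give a short and self-contained proof of this theorem. The Birkhoff normal form is replaced by the product rule, and the expansion of the Dirichlet-Neumann operator is obtained from one energy estimate. The proof needs one derivative less than the original one, and no estimate of a Fourier multiplier in $L^1$.
\end{abstract}

\section{Introduction}

\subsection{Motivations}

The Whitham equation \cite{Whitham} combines the nonlinearity of the Korteweg-de Vries (KdV) equation with the exact phase velocity of linear water waves. Its accuracy depends on a shallowness parameter $\mu$ and an amplitude parameter $\eps$. Since linear waves are described exactly, the error should vanish with $\eps$ for every value of $\mu$, which is not the case for KdV.

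Moldabayev, Kalisch and Dutykh \cite{MKD} obtained the equation from the Hamiltonian of the water waves problem, for waves moving in one direction. Klein, Linares, Pilod and Saut \cite{KLPS} justified it for $\mu=\eps$ by a comparison with KdV. Emerald \cite{Em} treated independent parameters. His main theorem, \cite[Theorem 1.14]{Em}, concerns two waves moving in opposite directions and gives a remainder of order $\mu\eps+\eps^2$.

His proof is the only one known to us. It starts from an expansion of the Dirichlet-Neumann operator established in a separate paper \cite{Em2}. It then adapts Bambusi's normal form for almost smooth Hamiltonians \cite{Bambusi}. A homological equation is solved approximately, the resulting transformation is shown to nearly preserve the Poisson tensor, and the gradient of the error in the Hamiltonian is estimated. These steps also require bounds in the spaces $W^{\alpha,1}$, for Fourier multipliers and for the Whitham flow.

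We replace all of this by two observations. First, once the surface value of the velocity potential is subtracted, the non-local part of the Dirichlet-Neumann operator is exactly $\mu$ times a quantity computed from a Poisson problem. This problem is coercive uniformly in $\mu$ and its data move by $O(\eps)$ with the surface, which gives the factor $\mu\eps$. Second, the primitives of the two waves are transported at speeds $\pm1$, up to errors of order $\mu+\eps$ in $L^2$-based Sobolev spaces. The product rule then shows that the change of unknowns cancels the coupling between the waves.

The change of unknowns is Emerald's, and he obtained it from Bambusi's generating function. Checking a corrector by substitution is the classical method for decoupled long wave models; see Bona, Colin and Lannes \cite{BCL}, Lannes \cite[Chapter 7]{Lannes}, and Duch\^ene \cite{Duchene}, who also keeps $\mu$ and $\eps$ independent. The flattening of the domain and the energy estimate are standard \cite[Chapters 2 and 3]{Lannes}, and the comparison with the flat surface is also used in \cite{Em2}. What we add is the way these ingredients are combined. No result of these papers is assumed in the proof of the theorem.

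\subsection{Main results}

In dimensionless variables, the water waves equations over a flat bottom are
\begin{equation}\label{WW}
\begin{cases}
\dt\zeta=\frac1\mu\G[\eps\zeta]\psi,\\[2pt]
\dt\psi=-\zeta-\frac\eps2(\dx\psi)^2+\frac{\mu\eps}{2}Q,
\end{cases}
\qquad
Q:=\frac{\big(\frac1\mu\G[\eps\zeta]\psi+\eps\,\dx\zeta\,\dx\psi\big)^2}{1+\mu\eps^2(\dx\zeta)^2}.
\end{equation}
Here
\begin{itemize}
\item $\zeta(t,x)$, $x\in\R$, is the elevation of the surface, and $\psi(t,x)$ is the velocity potential on it;
\item $\G$ is the Dirichlet-Neumann operator of Definition \ref{def:DN};
\item $(\mu,\eps)$ ranges over $\mathcal A:=[0,\mu_{\max}]\times[0,1]$, for a fixed $\mu_{\max}>0$.
\end{itemize}
As in \cite{Em}, the right-hand side of \eqref{WW} is denoted by $J\nabla H_{\WW}(\zeta,\psi)$. For us this is only a name, since the Hamiltonian structure is never used. We keep the standing assumption of \cite{Em}.

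\begin{hyp}\label{hyp}
The depth $h:=1+\eps\zeta$ satisfies $h\ge h_{\min}$ for a fixed constant $h_{\min}>0$.
\end{hyp}

\begin{nots}
We write $H^n$ and $W^{n,p}$ for the Sobolev spaces on $\R$. The space $\dot H^{n+1}$ consists of the functions with derivative in $H^n$, taken modulo constants, and $|f|_{\dot H^{n+1}}:=|\dx f|_{H^n}$. Throughout, $\alpha\ge0$ is a fixed integer, on which all constants may depend. With $D=-i\dx$, we set
\[
\F:=\sqrt{\frac{\tanh(\sqrt\mu|D|)}{\sqrt\mu|D|}},\qquad \mathrm F_0:=1.
\]
\end{nots}

\begin{defn}\label{def:DN}
Let $\mu>0$ and $\Omega:=\{(x,z):-1<z<\eps\zeta(x)\}$. Let $\phi\in\psi+H^1(\Omega)$ be the variational solution of
\[
(\mu\dx^2+\partial_z^2)\phi=0\ \text{ in }\Omega,\qquad \phi|_{z=\eps\zeta}=\psi,\qquad \partial_z\phi|_{z=-1}=0.
\]
Then $\G[\eps\zeta]\psi:=(\partial_z\phi-\mu\eps\,\dx\zeta\,\dx\phi)|_{z=\eps\zeta}$. For $\mu=0$, the expression $\frac1\mu\G[\eps\zeta]\psi$ stands for its limit $-\dx(h\dx\psi)$.
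\end{defn}

\begin{defn}\label{def:T}
If the primitives of a function $f$ have finite limits at $\pm\infty$, then $\partial^{-1}f$ is the primitive whose two limits add up to zero. For $f\in L^1$ this is $\frac12\int_\R\operatorname{sgn}(x-y)f(y)\,dy$, as in \cite{Em}. Emerald's transformations are
\begin{gather*}
\mathcal T_{\rm B}(r,s):=(r+\eps a,\ s+\eps b),\qquad
\mathcal T_{\rm D}(p,q):=\big(p+q,\ \F^{-1}[p-q]\big),\\
\mathcal T_{\rm I}(\zeta,v):=\Big(\zeta,\ \int_0^xv(y)\,dy\Big),
\end{gather*}
with the correctors
\[
a:=\tfrac14(\dx r)\,\partial^{-1}s+\tfrac14rs+\tfrac18s^2,\qquad
b:=\tfrac14(\dx s)\,\partial^{-1}r+\tfrac14rs+\tfrac18r^2.
\]
\end{defn}

\begin{thm}\label{main}
Let $(\mu,\eps)\in\mathcal A$ and $t_*>0$. Let $r,s\in\mathcal C([0,t_*];H^{\alpha+5})$, with $r(0),s(0)\in L^1$, solve
\begin{equation}\label{Wh}
\begin{cases}
\dt r+\F[\dx r]+\frac{3\eps}2r\dx r=0,\\[2pt]
\dt s-\F[\dx s]-\frac{3\eps}2s\dx s=0.
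\end{cases}
\end{equation}
Then $\partial^{-1}r$ and $\partial^{-1}s$ exist on $[0,t_*]$. Set $(\zeta_{\Wh},\psi_{\Wh}):=\mathcal T_{\rm I}(\mathcal T_{\rm D}(\mathcal T_{\rm B}(r,s)))$. If $\zeta_{\Wh}$ satisfies Hypothesis \ref{hyp}, then
\[
\dt\begin{pmatrix}\zeta_{\Wh}\\ \psi_{\Wh}\end{pmatrix}
=J\nabla H_{\WW}(\zeta_{\Wh},\psi_{\Wh})+(\mu\eps+\eps^2)R
\qquad\text{in } H^\alpha\times\dot H^{\alpha+1},
\]
where, at each time, $|R|_{H^\alpha\times\dot H^{\alpha+1}}\le C(h_{\min}^{-1},\mu_{\max},N)$ with
\[
N:=|r|_{H^{\alpha+5}}+|s|_{H^{\alpha+5}}+|\partial^{-1}r|_{L^\infty}+|\partial^{-1}s|_{L^\infty}.
\]
In particular, for solutions $r,s\in\mathcal C([0,\frac T\eps];W^{\alpha+6,1})$, one has on $[0,\frac T\eps]$
\[
|R|_{H^\alpha\times\dot H^{\alpha+1}}\le C\big(h_{\min}^{-1},\mu_{\max},|r|_{W^{\alpha+6,1}},|s|_{W^{\alpha+6,1}}\big).
\]
\end{thm}

\begin{rem}
The last assertion contains \cite[Theorem 1.14]{Em}, which is stated in $W^{\alpha+7,1}$. The constant $h_{\min}$ is not displayed there. It is fixed by the standing hypothesis of that paper, and it enters the bound through \cite[Proposition 3.2]{Em}.
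\end{rem}

We also recover the time scale on which the remainder is bounded in \cite{Em}.

\begin{cor}\label{cor}
Let $r_0,s_0\in H^{\alpha+5}\cap L^1$. There is $T>0$ such that, for every $(\mu,\eps)\in\mathcal A$, the solution of \eqref{Wh} with these data exists on $[0,\frac T\eps]$, and $N$ is bounded on $[0,\frac T{\max(\mu,\eps)}]$ uniformly in $(\mu,\eps)$. Under Hypothesis \ref{hyp}, the same is therefore true of $R$.
\end{cor}

In \cite{Em}, the theorem is turned into an estimate on the distance to exact water waves by the existence and stability theory of \cite[Chapter 4]{Lannes}. We do not revisit that step.

\subsection{Outline}

Section \ref{sec:WB} compares the water waves equations with a Whitham-Boussinesq system. Section \ref{sec:dec} substitutes $(\zeta_{\Wh},\psi_{\Wh})$ into that system, and proves Theorem \ref{main} and Corollary \ref{cor}. The elementary bounds on products and on $\F$ are gathered in Appendix \ref{app}.

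\section{Reduction of the water waves equations to a Whitham-Boussinesq system}\label{sec:WB}

This section proves the following estimate, a variant of \cite[Proposition 3.2]{Em}.

\begin{prop}\label{prop:WB}
Let $(\mu,\eps)\in\mathcal A$, let $\zeta\in H^{\alpha+4}$ satisfy Hypothesis \ref{hyp}, and let $v:=\dx\psi\in H^{\alpha+3}$. Then
\[
\left|J\nabla H_{\WW}(\zeta,\psi)+\begin{pmatrix}\F^2[\dx v]+\eps\dx(\zeta v)\\ \zeta+\frac\eps2v^2\end{pmatrix}\right|_{H^\alpha\times H^{\alpha+1}}\le\mu\eps M.
\]
Here and in the proof, $M$ denotes any constant $C(h_{\min}^{-1},\mu_{\max},|\zeta|_{H^{\alpha+4}},|v|_{H^{\alpha+3}})$.
\end{prop}

For $\mu=0$ the left-hand side vanishes, so we assume $\mu>0$.

\subsection{An energy estimate in the flat strip}

On the strip $\mathcal S:=\{(x,y):x\in\R,\ 0<y<1\}$, we set
\[
\nmu:=(\sqrt\mu\,\dx,\partial_y)^T,\qquad
\|w\|_k:=\sum_{j=0}^k\|\dx^jw\|_{L^2(\mathcal S)},\qquad
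V:=\{w\in H^1(\mathcal S):w|_{y=1}=0\}.
\]

\begin{lem}\label{lem:energy}
Let $k\in\N$. Let $P$ be a symmetric $2\times2$ matrix field on $\mathcal S$ such that $P\ge K^{-1}I$ and $\|\dx^jP\|_{L^\infty}\le K$ for $0\le j\le k$. If $w\in V$ satisfies
\begin{equation}\label{weak}
\int_{\mathcal S}P\nmu w\cdot\nmu\chi=\int_{\mathcal S}\big(f\chi+g\cdot\nmu\chi\big)\qquad\text{for all }\chi\in V,
\end{equation}
then $\|w\|_k+\|\nmu w\|_k\le C(k,K)\,(\|f\|_k+\|g\|_k)$. The constant does not depend on $\mu$.
\end{lem}

\begin{proof}
For $k=0$, take $\chi=w$ and use the Poincar\'e inequality $\|w\|_0\le\|\partial_yw\|_0\le\|\nmu w\|_0$.

Let $k\ge1$ and assume the result at order $k-1$. Denote difference quotients in $x$ by $w^\tau:=(w(\cdot+\tau)-w)/\tau$. Then $w^\tau\in V$ satisfies \eqref{weak} with the data
\[
f^\tau\qquad\text{and}\qquad g^\tau-P^\tau\,(\nmu w)(\cdot+\tau).
\]
By the Leibniz rule, their norms $\|\cdot\|_{k-1}$ are at most $\|f\|_k+\|g\|_k+C(k,K)\|\nmu w\|_{k-1}$, uniformly in $\tau$. Apply the induction hypothesis to $w$, then to $w^\tau$, and let $\tau\to0$.
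\end{proof}

\subsection{Expansion of the Dirichlet-Neumann operator}

\begin{proof}[Proof of Proposition \ref{prop:WB}]
\emph{Step 1: an exact formula.} Write $\phi=\psi+\mu\theta$. Then
\begin{equation}\label{poisson}
-(\mu\dx^2+\partial_z^2)\theta=\dx v\ \text{ in }\Omega,\qquad\theta|_{z=\eps\zeta}=0,\qquad\partial_z\theta|_{z=-1}=0.
\end{equation}
Green's formula, with a test function depending on $x$ alone, gives $\frac1\mu\G[\eps\zeta]\psi=-\dx\int_{-1}^{\eps\zeta}\dx\phi\,dz$. Since $\theta$ vanishes on the surface, this reads
\begin{equation}\label{exact}
\tfrac1\mu\G[\eps\zeta]\psi=-\dx(hv)-\mu\,\dx^2m,\qquad m:=\int_{-1}^{\eps\zeta}\theta\,dz.
\end{equation}
An index $0$ will refer to the flat surface $\eps=0$, with the same $\psi$. By Fourier transform, $\G[0]=\sqrt\mu|D|\tanh(\sqrt\mu|D|)$, that is, $\frac1\mu\G[0]\psi=-\F^2[\dx v]$. Subtracting the two instances of \eqref{exact}, we get
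\begin{equation}\label{diff}
\tfrac1\mu\G[\eps\zeta]\psi+\F^2[\dx v]+\eps\dx(\zeta v)=-\mu\,\dx^2(m-m_0).
\end{equation}

\emph{Step 2: comparison with the flat surface.} Let $k:=\alpha+2$ and $u(x,y):=\theta(x,-1+yh(x))$. In these variables, \eqref{poisson} says that $u\in V$ satisfies \eqref{weak} with $f=h\dx v$, $g=0$ and
\[
P=\begin{pmatrix}h&-\sqrt\mu\,y\,\dx h\\[2pt]-\sqrt\mu\,y\,\dx h&h^{-1}\big(1+\mu y^2(\dx h)^2\big)\end{pmatrix}.
\]
Since $\zeta\in H^{\alpha+4}\subset W^{k+1,\infty}$, we have $\|\dx^j(P-I)\|_{L^\infty}\le\eps M$ for $0\le j\le k$. Since $\det P=1$ and $0<\operatorname{tr}P\le M$, we also have $P\ge M^{-1}I$.

The function $u_0$ satisfies \eqref{weak} with the matrix $I$ and the data $f=\dx v$, $g=0$. Hence $u-u_0$ satisfies \eqref{weak} with the matrix $P$ and the data
\[
f=\eps\zeta\,\dx v,\qquad g=(I-P)\nmu u_0.
\]
Lemma \ref{lem:energy}, applied to $u_0$ and then to $u-u_0$, gives
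\[
\|u_0\|_k+\|\nmu u_0\|_k\le M,\qquad\|u-u_0\|_k+\|\nmu(u-u_0)\|_k\le\eps M.
\]
Now $m=h\int_0^1u\,dy$ and $m-m_0=\eps\zeta\int_0^1u_0\,dy+h\int_0^1(u-u_0)\,dy$. Therefore
\begin{equation}\label{mbounds}
|m-m_0|_{H^{\alpha+2}}\le\eps M,\qquad\sqrt\mu\,|\dx m|_{H^{\alpha+2}}\le M.
\end{equation}

\emph{Step 3: conclusion.} The first component to be estimated is \eqref{diff}. By the first bound in \eqref{mbounds}, its $H^\alpha$ norm is at most $\mu\eps M$.

The second component is $\frac{\mu\eps}2Q$. The second bound in \eqref{mbounds} and formula \eqref{exact} give $|\frac1\mu\G[\eps\zeta]\psi|_{H^{\alpha+1}}\le M$. So the numerator of $Q$ is bounded by $M$ in the algebra $H^{\alpha+1}$. The inverse of its denominator is bounded by $M$ in $W^{\alpha+1,\infty}$. Hence $|Q|_{H^{\alpha+1}}\le M$.
\end{proof}

\section{From two decoupled Whitham equations to the water waves equations}\label{sec:dec}

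This section proves Theorem \ref{main} and Corollary \ref{cor}. Let $r,s$ be as in the theorem. By \eqref{Wh}, they belong to $\mathcal C^1([0,t_*];H^{\alpha+4})$, which justifies the time derivatives below.

\begin{nots}
We set $\delta:=\mu+\eps$ and $L_\pm:=\dt\pm\dx$. We write $O_n(\lambda)$ for a function whose $H^n$ norm, at the time considered, is at most $\lambda\,C(\mu_{\max},N)$.
\end{nots}

\subsection{Transport of the primitives and of the correctors}

\begin{lem}\label{lem:prim}
The primitives $\rho:=\partial^{-1}r$ and $\sigma:=\partial^{-1}s$ exist on $[0,t_*]$, and
\[
L_+\rho=e_+:=(1-\F)[r]-\tfrac{3\eps}4r^2,\qquad
L_-\sigma=e_-:=(\F-1)[s]+\tfrac{3\eps}4s^2.
\]
Moreover $e_\pm=O_{\alpha+3}(\delta)$.
\end{lem}

\begin{proof}
Define
\[
\rho(t):=\partial^{-1}r(0)-\int_0^t\big(\F[r]+\tfrac{3\eps}4r^2\big)\,dt'.
\]
By \eqref{Wh}, $\dx\rho=r$. The integral belongs to $H^1$, so it tends to zero at $\pm\infty$. Thus $\rho(t)$ has the same limits as $\rho(0)$, and $\rho=\partial^{-1}r$. Differentiating in time gives $L_+\rho=e_+$. The argument for $\sigma$ is identical, and the bound on $e_\pm$ follows from \eqref{mult}.
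\end{proof}

The next lemma takes the place of the normal form.

\begin{lem}\label{lem:corr}
The correctors satisfy $a,b=O_{\alpha+4}(1)$ and
\begin{align*}
(\dt+\F\dx)a&=\dx\big(\tfrac12rs+\tfrac14s^2\big)+O_{\alpha+1}(\delta),\\
(\dt-\F\dx)b&=-\dx\big(\tfrac12rs+\tfrac14r^2\big)+O_{\alpha+1}(\delta).
\end{align*}
\end{lem}

\begin{proof}
The functions $\rho$ and $\sigma$ are bounded by $C(N)$ in $W^{\alpha+5,\infty}$, and
\[
a=\tfrac14\dx(r\sigma)+\tfrac18s^2,\qquad b=\tfrac14\dx(s\rho)+\tfrac18r^2.
\]
Hence $a,b=O_{\alpha+4}(1)$. By \eqref{mult}, $(\F-1)\dx a$ and $(\F-1)\dx b$ are $O_{\alpha+1}(\mu)$. It is therefore enough to compute $L_+a$ and $L_-b$.

Since $L_+-L_-=2\dx$, Lemma \ref{lem:prim} gives
\begin{align*}
L_+r&=\dx e_+,& L_+\sigma&=2s+e_-,& L_+s&=\dx(2s+e_-),\\
L_-s&=\dx e_-,& L_-\rho&=-2r+e_+,& L_-r&=\dx(-2r+e_+).
\end{align*}
By the product rule,
\begin{align*}
L_+a&=\dx\big(\tfrac12rs+\tfrac14s^2\big)+\tfrac14\dx\big(\sigma\,\dx e_++re_-\big)+\tfrac14s\,\dx e_-,\\
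L_-b&=-\dx\big(\tfrac12rs+\tfrac14r^2\big)+\tfrac14\dx\big(\rho\,\dx e_-+se_+\big)+\tfrac14r\,\dx e_+.
\end{align*}
The functions $e_\pm=O_{\alpha+3}(\delta)$ are differentiated at most twice, so the terms containing them are $O_{\alpha+1}(\delta)$.
\end{proof}

\subsection{Estimate of the remainder}

\begin{proof}[Proof of Theorem \ref{main}]
Set $p:=r+\eps a$ and $q:=s+\eps b$. Then $\zeta:=\zeta_{\Wh}=p+q$ and $v:=\dx\psi_{\Wh}=\F^{-1}[p-q]$. By Lemma \ref{lem:corr} and \eqref{mult},
\begin{equation}\label{lead}
\zeta=r+s+O_{\alpha+4}(\eps),\qquad v=r-s+O_{\alpha+3}(\delta).
\end{equation}
In particular, Proposition \ref{prop:WB} applies with $M\le C(h_{\min}^{-1},\mu_{\max},N)$. Since $\eps\delta=\mu\eps+\eps^2$, it remains to prove
\begin{equation}\label{goal}
\begin{cases}
\dt\zeta+\F^2[\dx v]+\eps\dx(\zeta v)=O_\alpha(\eps\delta),\\[2pt]
\dt v+\dx\zeta+\frac\eps2\dx(v^2)=O_\alpha(\eps\delta).
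\end{cases}
\end{equation}
By \eqref{Wh} and Lemma \ref{lem:corr},
\begin{align*}
A:=(\dt+\F\dx)p&=\eps\dx\big(-\tfrac34r^2+\tfrac12rs+\tfrac14s^2\big)+O_{\alpha+1}(\eps\delta),\\
B:=(\dt-\F\dx)q&=\eps\dx\big(\tfrac34s^2-\tfrac12rs-\tfrac14r^2\big)+O_{\alpha+1}(\eps\delta).
\end{align*}
Taking the sum and the difference, we obtain
\begin{align*}
\dt\zeta+\F^2[\dx v]&=A+B=-\eps\dx(r^2-s^2)+O_{\alpha+1}(\eps\delta),\\
\dt v+\dx\zeta&=\F^{-1}[A-B]=-\tfrac\eps2\dx\big((r-s)^2\big)+O_\alpha(\eps\delta).
\end{align*}
In the second line we used \eqref{mult} twice: $\F^{-1}$ costs one derivative on the error term, and replacing it by $1$ on the main term costs $O_{\alpha+2}(\mu\eps)$. Finally, \eqref{lead} gives
\[
\zeta v=r^2-s^2+O_{\alpha+3}(\delta),\qquad v^2=(r-s)^2+O_{\alpha+3}(\delta),
\]
and \eqref{goal} follows.

The last assertion of the theorem follows from the embedding $W^{\alpha+6,1}\subset H^{\alpha+5}$ and the bound $|\partial^{-1}f|_{L^\infty}\le\frac12|f|_{L^1}$.
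\end{proof}

\begin{rem}
The theorem is restated in \cite[Theorem 3.25]{Em} with $\F$ applied to the nonlinear terms of \eqref{Wh}. The proof above covers this variant. One replaces $r^2$ and $s^2$ by $\F[r^2]$ and $\F[s^2]$ in Lemma \ref{lem:prim}, and the expansions of $A$ and $B$ change by $O_{\alpha+2}(\mu\eps)$.

That restatement also mentions that $R$ is $\mathcal C^1$ in time. This holds, with values in $H^\alpha\times\dot H^{\alpha+1}$, when $r,s\in\mathcal C^1([0,t_*];H^{\alpha+5})$. Indeed, once the time derivatives are eliminated through \eqref{Wh}, $R$ is built from $r,s,\rho,\sigma$ by products, quotients, Fourier multipliers and the solution operator of \eqref{weak}. The latter depends smoothly on $P$, by Lemma \ref{lem:energy} and a Neumann series.
\end{rem}

\begin{proof}[Proof of Corollary \ref{cor}]
We use the standard local theory of the Whitham equation (see \cite{EEP} and \cite[Section 1.2]{PSTT}). For $n\ge2$ and data in $H^n$, each equation of \eqref{Wh} has a unique solution in $\mathcal C([0,\frac T\eps];H^n)$, and both $T^{-1}$ and the $H^n$ norm of the solution are bounded in terms of the $H^n$ norm of the data alone. The parameter $\mu$ plays no role in these bounds, because $\F\dx$ is skew-adjoint on $H^n$.

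Take $n=\alpha+5$. Then \eqref{mult} gives $|e_\pm|_{L^\infty}\le C\delta$ on $[0,\frac T\eps]$, with $C$ independent of $(\mu,\eps)$. Integrating the equations of Lemma \ref{lem:prim} along the lines $x\mp t=\text{constant}$, we find
\[
|\rho(t)|_{L^\infty}+|\sigma(t)|_{L^\infty}\le\tfrac12\big(|r_0|_{L^1}+|s_0|_{L^1}\big)+2C\delta t.
\]
Since $\delta t\le2T$ for $t\le T/\max(\mu,\eps)$, this bounds $N$.
\end{proof}

\appendix
\section{Technical tools}\label{app}

For $n\in\N$, the Leibniz rule gives $|fg|_{H^n}\le C(n)|f|_{W^{n,\infty}}|g|_{H^n}$. We also use freely the embeddings $H^{n+1}\subset W^{n,\infty}$ and $W^{n+1,1}\subset H^n$, and the fact that $H^{n+1}$ is an algebra. The norm of $H^n$ is $|(1+D^2)^{n/2}\cdot|_{L^2}$.

\begin{lem}
For $n\in\N$ and $0\le\mu\le\mu_{\max}$,
\begin{equation}\label{mult}
|(\F^{\pm1}-1)[f]|_{H^n}\le\mu|f|_{H^{n+2}},\qquad
|\F^{-1}[f]|_{H^n}\le(1+\sqrt{\mu_{\max}})\,|f|_{H^{n+1}}.
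\end{equation}
\end{lem}

\begin{proof}
For $\tau>0$ we have $\coth\tau=1+\frac2{e^{2\tau}-1}\le1+\frac1\tau$ and
\[
0\le\tau\cosh\tau-\sinh\tau=\int_0^\tau y\sinh y\,dy\le\tau^2\sinh\tau.
\]
Hence $0\le\tau\coth\tau-1\le\min(\tau,\tau^2)$. With $\tau=\sqrt\mu|\xi|$, the symbol $F$ of $\F$ satisfies $F^{-2}=\tau\coth\tau$, so that
\[
0\le1-F\le F^{-1}-1\le F^{-2}-1\le\min\big(\sqrt\mu|\xi|,\ \mu\xi^2\big).
\]
Plancherel's theorem concludes the proof.
\end{proof}

\end{document}
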